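# Birkhoff's theorem for balls and the dimension of unimodular spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a pointwise ergodic theorem for averages over balls in unimodular random graphs and metric spaces, with no doubling or moment assumption on the volume. The radii at which Birkhoff's theorem fails have upper logarithmic density at most $\limsup_n \log|B_{2^n}|/(n\log n)$. This bound is sharp, so the critical growth is $r^{\log\log r}$. We also give exact formulas for the unimodular Hausdorff dimension, Hausdorff measure and Minkowski dimensions, which settle problems and conjectures of Baccelli, Haji-Mirsadeghi and Khezeli. When the growth exponent exists, it is a complete invariant up to distortion $r^{1+o(1)}$. Finally, the Barlow–Taylor Hausdorff dimension equals the upper mass dimension for every point-stationary subset of $\mathbb Z^d$ and for the range of every transient random walk.

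## 1. Introduction

A *unimodular space* [1, 2] is a random pointed metric space $(D,d,o)$ with finite balls, possibly carrying marks on points and pairs, that satisfies the mass transport principle (MTP):
$$\mathbb E\sum_{x\in D}g[D,o,x]=\mathbb E\sum_{x\in D}g[D,x,o]\qquad\text{for all measurable }g\ge0 .$$
Examples include unimodular random graphs, point-stationary point processes, and Cayley graphs marked by a probability-preserving action of the group.

Let $B(x,r)$ be the closed ball, $V_x(r)=|B(x,r)|$, $B_r=B(o,r)$ and $V=V_o$. A *function* is a measurable function $f(x)=f[D,x]$ of the pointed marked space. It is *integrable* if $\mathbb E|f(o)|<\infty$. Let $\mathcal I$ be the σ-field of *invariant* events, those that do not depend on the root. Write
$$f(S)=\sum_{x\in S}f(x),\qquad A_rf=\frac{f(B_r)}{V(r)},\qquad \bar f=\mathbb E[f(o)\mid\mathcal I].$$
The upper and lower *growth exponents* of $F(r)$ are the limsup and liminf of $\log F(r)/\log r$.

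### 1.1 What was known

**Unimodular spaces.** Baccelli, Haji-Mirsadeghi and Khezeli [1, 2] introduced the unimodular dimensions. Their Billingsley lemma places the Hausdorff dimension between the lower and upper growth exponents of $V$, and they asked whether it equals the upper one. For Euclidean point processes they bounded the Minkowski dimension by the decay exponent of $\mathbb E[1/V(r)]$.

They also proved a weak form of Birkhoff's theorem: for positive integrable $f,g$, the lower growth exponent of $f(B_r)$ is at most the upper growth exponent of $g(B_r)$. As they note, this says nothing about the limit of $A_rf$. We know of no stronger result in this generality.

**Ball averages.** Convergence is known for groups of polynomial growth, by work of Calderón, Tessera and Breuillard (see [3, 4]), and for nonsingular $\mathbb Z^d$-actions [5]. The proofs use uniform doubling or the Besicovitch covering property, which random graphs typically lack. For groups of subexponential growth, Lindenstrauss's theorem [6] gives convergence along a sparse sequence of radii. Fujiwara [7] showed that the maximal inequality for balls fails on some solvable groups of exponential growth.

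**Classification.** Delabie, Llosa Isenrich and Tessera [8] showed that finitely generated torsion-free nilpotent groups of the same growth degree are $L^p$ orbit equivalent for all $p<1$.

**Random walk ranges.** Barlow and Taylor [9] asked for an index giving the macroscopic Hausdorff dimension of the range of a transient random walk. Georgiou, Khoshnevisan, Kim and Ramos [10] gave one based on recurrent sets and capacities. They also gave a separate, simpler formula for the upper mass dimension.

### 1.2 Results

The *upper logarithmic density* of $S\subset[1,\infty)$ is
$$\overline{\operatorname{dens}}\,S=\limsup_{R\to\infty}\frac1{\log R}\int_{S\cap[1,R]}\frac{dr}r .$$
Call $S$ *negligible* if this is zero. Define the invariant random variable
$$\kappa=\limsup_{n\to\infty}\frac{\log V(2^n)}{n\log n}.$$

**Theorem A (ergodic theorem).** *Let $f$ be an integrable function on a unimodular space.*

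1. *Almost surely, for every $\varepsilon>0$,*
$$\overline{\operatorname{dens}}\{r:|A_rf-\bar f|>\varepsilon\}\le\kappa. \tag{1}$$
*In particular, if $V(r)\le r^{o(\log\log r)}$ a.s., then a.s. $A_rf\to\bar f$ as $r\to\infty$ outside a random negligible set.*
2. *For every $\kappa_0\in(0,1]$ there is an ergodic example with $\kappa=\kappa_0$, with $f$ an indicator, and with equality in (1) for $\varepsilon=1/8$. The left side of (1) can be positive for trees of maximal degree $3$ with $\kappa$ arbitrarily small. Logarithmic density cannot be replaced by natural density, even when $V(r)=r^{1+o(1)}$.*
3. *On a marked Cayley graph with $\log V(r)=O(r^\gamma)$ for some $\gamma\in(0,1)$, a.s. $A_rf\to\bar f$ outside a random negligible set.*

Part 1 covers every unimodular space of almost sure polynomial growth. Part 3 covers every probability-preserving action of the first Grigorchuk group.

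The next theorem needs neither a growth bound nor amenability.

**Theorem B (comparison theorem).** *Let $f,g\ge0$ be integrable and let $\lambda>2$. Almost surely on $\{\bar g>0\}$,*
$$\limsup_{r\to\infty}\frac{f(B_r)}{g(B_{\lambda r})}\le\frac{\bar f}{\bar g}.$$
*This is false in general for every $\lambda<2$.*

We now recall the definitions of [1, 2]. A random structure on $D$ is *equivariant* if it is built without reference to the root; extra randomness is allowed. By a *gauge* we mean a nondecreasing $\varphi:[1,\infty)\to(0,\infty)$ with $\varphi(3r)\le C_\varphi\varphi(r)$ and $\varphi(r+1)/\varphi(r)\to1$.

- $\mathcal H^\varphi_M$ is the infimum of $\mathbb E\,\varphi(R(o))$ over equivariant coverings of $D$ by balls $B(x,R(x))$ of radii at least $M$. A point carrying no ball has cost $0$.
- $\xi^\varphi_M$ is the corresponding infimum over *fractional* coverings. Here balls have nonnegative weights, each point is covered with total weight at least $1$, and costs are multiplied by the weights. Thus $\xi_M^\varphi\le\mathcal H^\varphi_M$.
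- $\mathcal H^\varphi_\infty$ and $\xi^\varphi_\infty$ are the limits as $M\to\infty$. The *Hausdorff measure* is $\mathcal M^\varphi=1/\mathcal H^\varphi_\infty$. A superscript $\alpha$ means $\varphi(r)=r^\alpha$.
- $\operatorname{udim}_HD=\sup\{\alpha>0:\mathcal H^\alpha_1=0\}$, with $\sup\emptyset=0$.
- $\lambda_r$ is the infimum of $\mathbb P(o\in N)$ over equivariant sets $N$ whose $r$-balls cover $D$. The upper and lower *Minkowski dimensions* are the upper and lower growth exponents of $1/\lambda_r$.

Put
$$\Theta_M(x)=\sup\Big\{\frac{V_c(r)}{\varphi(r)}:r\ge M,\ x\in B(c,r)\Big\},\qquad \Theta=\lim_{M\to\infty}\Theta_M(o).$$

**Theorem C (exact formulas).** *For every unimodular space and every gauge,*
$$\mathcal H^\varphi_\infty=\xi^\varphi_\infty=\mathbb E[1/\Theta],\qquad \operatorname{udim}_HD=\operatorname{ess\,inf}\ \limsup_{r\to\infty}\frac{\log V(r)}{\log r}.$$
*The upper and lower Minkowski dimensions are the upper and lower growth exponents of $1/\mathbb E[1/V(r)]$.*

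Section 6.3 lists the questions of [1] that this settles.

**Theorem D (classification).** *Let $D$ be a.s. infinite with $\kappa<\infty$. There is an enumeration $D=\{x_n:n\in\mathbb Z\}$ with $x_0=o$ such that the array of distances and marks is stationary under shifting $n$. Almost surely, for all large $|n|$ and with $r=d(x_0,x_n)$, it satisfies*
$$\frac{V(r/\log^3r)}{\log^3r}\le|n|\le V(r\log^3r). \tag{2}$$

*Consequently, suppose two unimodular spaces have a.s. volume growth $r^{\alpha+o(1)}$ and $r^{\alpha'+o(1)}$, with constants $\alpha,\alpha'\in(0,\infty)$. Then $\alpha=\alpha'$ if and only if they can be realized as two metrics $d,d'$ on one jointly unimodular pointed set with*
$$\log d'(o,x)/\log d(o,x)\to1\quad\text{a.s. as }x\to\infty.$$

For example, the uniform infinite planar triangulation has growth $r^{4+o(1)}$ [11]. Its unimodular version can therefore be realized as a translation-invariant random graph with vertex set $\mathbb Z^4$, in which the graph distance from $0$ to $x$ is $|x|^{1+o(1)}$.

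For $F\subset\mathbb Z^d$, let $\operatorname{Dim}_HF$ be the Barlow–Taylor Hausdorff dimension, recalled in Section 8. The upper mass dimension $\operatorname{Dim}_MF$ is the upper growth exponent of $|F\cap[-r,r]^d|$.

**Theorem E.** *For every point-stationary $\Phi\subset\mathbb Z^d$, a.s. $\operatorname{Dim}_H\Phi=\operatorname{Dim}_M\Phi$. The range $\mathcal R$ of any transient random walk on $\mathbb Z^d$, with Green function $G$, a.s. satisfies*
$$\operatorname{Dim}_H\mathcal R=\operatorname{Dim}_M\mathcal R=\inf\Big\{\gamma>0:\sum_{x\ne0}G(0,x)|x|^{-\gamma}<\infty\Big\}.$$

The second equality for $\mathcal R$ is due to [10]; see also [12, Theorem 3.1]. The first is the new one.

**Sources of the methods.** Enlarging the ball in the denominator of a maximal function is an idea from non-doubling harmonic analysis [13]. Our partitions are those of Calinescu, Karloff and Rabani [14], with a local estimate as in Mendel and Naor [15]. Naor and Tao [16] used such partitions to compare ball averages with martingales. Convergence in density appears in Hochman's work on ratio ergodic theorems for groups [17]. Section 6.1 is a large-scale version of Vitali's theorem for Hausdorff measures. Ordering points through nested partitions goes back at least to Holroyd and Peres [18].

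## 2. Two lemmas

We use three standard consequences of the MTP [2]. A property that holds a.s. at the root holds a.s. at every point. Conditioning on an invariant event preserves unimodularity. Adding equivariant randomness, such as i.i.d. labels, also preserves it.

Extra randomness does not change $\bar f$. Indeed, the conditional probability of an invariant event of the enlarged space, given the original space, is $\mathcal I$-measurable. All labels below are uniform on $[0,1]$.

For nondecreasing $F$ and $0<s\le a<b$, cancellation gives
$$\int_a^b\big(F(r+s)-F(r-s)\big)\,dr\le2s\,\big(F(b+s)-F(a-s)\big). \tag{3}$$

**Lemma 1.** *Take an equivariant family of balls of bounded radii, finitely many at each center, divided equivariantly into finitely many ordered classes. There is an equivariant disjoint subfamily such that every ball of the family meets a selected ball of the same or a higher class.*

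*Proof.* Treat the classes in decreasing order. Within a class, repeat the following round. Discard the balls that meet an already selected ball. Give the remaining balls fresh i.i.d. labels, and select each ball whose label is smaller than those of all other remaining balls it meets.

A given ball meets only finitely many others, say $N$. In each round in which it remains, it is selected with probability at least $1/(N+1)$. So a.s. every ball is eventually selected or discarded. ∎

**Lemma 2.** *There are equivariant partitions $Q_1,Q_2,\dots$ of $D$, each refining the next, such that the cells of $Q_k$ have diameter at most $2^k$ and the following holds. Let $t_k=o(2^k)$ be deterministic, positive and eventually increasing. Almost surely on the event*
$$\sum_k2^{-k}t_k\log\frac{V(2^k)}{V(2^{k-3})}<\infty, \tag{4}$$
*the cell $Q_k(o)$ contains $B_{t_k}$ for all large $k$.*

*Proof.* Independently for each $k$, choose one radius $\rho$ uniformly in $[2^{k-2},2^{k-1}]$, and i.i.d. labels on $D$. Map each $x$ to the point of least label in $B(x,\rho)$. Let $P_k$ be the partition into fibers of this map. Its cells have diameter at most $2^k$.

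Let $t\le2^{k-3}$. For $x\in B_t$ we have $B_{\rho-t}\subset B(x,\rho)\subset B_{\rho+t}$. So $B_t\subset P_k(o)$ whenever the least label in $B_{\rho+t}$ lies in $B_{\rho-t}$. By (3) and the inequality $1-1/u\le\log u$,
$$\mathbb P\big(B_t\not\subset P_k(o)\mid D,o\big)\le2^{2-k}\int_{2^{k-2}}^{2^{k-1}}\log\frac{V(\rho+t)}{V(\rho-t)}\,d\rho\le8\cdot2^{-k}t\log\frac{V(2^k)}{V(2^{k-3})}.$$
On the event (4), Borel–Cantelli gives $B_{t_k}\subset P_k(o)$ for all large $k$. Now set $Q_k(x)=\bigcap_{j\ge k}P_j(x)$. ∎

If $\kappa<\infty$, then (4) holds with $t_k=2^k/k^2$. This follows by summation by parts, since $\log V(2^k)=O(k\log k)$ and $k^{-2}-(k+3)^{-2}=O(k^{-3})$.

If $\log V(r)=O(r^\gamma)$, then (4) holds with $t_k=2^{(1-\gamma)k}/k^2$.

## 3. Proof of Theorem B

Fix $2<\mu<\lambda$ and $t>0$. Let $I_t$ be the invariant event that every $x\in D$ has a radius $r\ge1$ with
$$f(B(x,r))>t\,g(B(x,\mu r)). \tag{5}$$
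If the limsup in the theorem exceeds $t$, then $I_t$ holds. Indeed, with $a=d(o,x)$ and $r$ large, we have $B_r\subset B(x,r+a)$ and $B(x,\mu(r+a))\subset B_{\lambda r}$.

Both sides of (5) are right-continuous step functions of $r$. So on $I_t$ we may let $r(x)$ be the first rational solution in a fixed enumeration.

Let $J\subset I_t$ be invariant and let $L<\infty$. On $J$, apply Lemma 1 to the balls $B(x,r(x))$ with $r(x)\le L$, using the classes $\lfloor\log r(x)/\log(\mu-1)\rfloor$. Let $N$ be the set of selected centers, and put $N=\emptyset$ off $J$.

If $r(x)\le L$, the ball of $x$ meets the ball of some $c\in N$ with $r(x)\le(\mu-1)r(c)$. Hence $x\in B(c,\mu r(c))$. The MTP, then (5), then the MTP and disjointness give
$$t\,\mathbb E[g(o);J,\ r(o)\le L]\le t\,\mathbb E[g(B_{\mu r(o)});o\in N]\le\mathbb E[f(B_{r(o)});o\in N]\le\mathbb E[f(o);J].$$
Let $L\to\infty$. Since $J$ is arbitrary, $t\bar g\le\bar f$ a.s. on $I_t$. Taking all rational $t$ proves the inequality.

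For sharpness, take the binary canopy tree, whose root has height $h$ with probability $2^{-h-1}$. Let $g=1$ and $f=2^h/(h+1)^2$, which is integrable. When $o$ is a leaf and $r$ is an integer, $f(B_r)\ge2^r/(r+1)^2$, while $V(\lambda r)=O(2^{\lambda r/2})$. So the limsup is infinite for $\lambda<2$. ∎

Applying the theorem to the pairs $(w,1)$ and $(1,w)$ gives the following. If $w\ge0$ is integrable, then a.s. on $\{\bar w>0\}$,
$$\tfrac12\bar w\,V(r/3)\le w(B_r)\le2\bar w\,V(3r)\qquad\text{for all large }r. \tag{6}$$

## 4. Proof of Theorem A, parts 1 and 3

In part 1 we may condition on the invariant event $\kappa<\infty$. Fix a rational $\delta\in(0,1)$ and put
$$E_\delta=\{r\ge e:V(2r)>(\log r)^{1-\delta}V(r)\}.$$
In part 3 put $E_\delta=\emptyset$. We will show that a.s., for every $\varepsilon>0$,
$$\{r\notin E_\delta:|A_rf-\bar f|>\varepsilon\}\ \text{ is negligible.} \tag{7}$$
The set $E_\delta$ does not depend on $f$, and $f=(f^++1)-(f^-+1)$. So we may assume $f\ge1$. Implied constants below may be random.

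**Step 1: a martingale.** Take the partitions of Lemma 2, with the relevant sequence $t_k$ given after its proof. Put
$$f_k(x)=\frac{f(Q_k(x))}{|Q_k(x)|}.$$
Let $\mathcal F_k$ be the σ-field of events unchanged when the root moves within its $Q_k$-cell. By the MTP, $f_k(o)=\mathbb E[f(o)\mid\mathcal F_k]$. This reverse martingale converges a.s. and in $L^1$. Its limit is invariant because the cells $Q_k(o)$ exhaust $D$. Since $\mathcal I\subset\mathcal F_k$, the limit is $\bar f$.

For $a,b\ge1$ define
$$\Delta(a,b)=\frac{(\sqrt a-\sqrt b)^2}{2\sqrt b}=\sqrt b-\sqrt a+\frac{a-b}{2\sqrt b},$$
which is convex in $a$. Let $e_m=\mathbb E\sqrt{f_{m+1}(o)}-\mathbb E\sqrt{f_m(o)}$. By Jensen's inequality, $e_m\ge0$ and $\sum_m e_m\le\sqrt{\mathbb Ef(o)}$. For $i<j$, the martingale property gives
$$\mathbb E\,\Delta(f_i(o),f_j(o))=e_i+\dots+e_{j-1}. \tag{8}$$

For large $r$, let $k=\lfloor\log_2r\rfloor$ and choose two scales $i<k<j$ as follows.

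- In part 1, take $i=k-\lceil3\log_2k\rceil$ and $j=k+\lceil3\log_2k\rceil$.
- In part 3, fix $\beta>1/(1-\gamma)$ and take $i=\lfloor k/\beta\rfloor$ and $j=\lceil\beta k\rceil$.

Put $h_k=\Delta(f_i,f_j)$. In both cases $t_j\ge2^{k+1}>r$ for large $k$. So a.s., for large $r$, the function $f_j$ is constant on $B_r$, and convexity gives
$$\Delta(A_rf_i,f_j(o))\le A_rh_k .$$
Since $f_j(o)\to\bar f\in[1,\infty)$, we conclude that
$$A_rf_i\to\bar f\quad\text{along any radii }r\to\infty\text{ for which }A_rh_k\to0. \tag{9}$$

**Step 2: the boundary.** Let $s=2^i$. Cells of $Q_i$ that meet $B_{r-s}$ lie in $B_r$, and cells that meet $B_r$ lie in $B_{r+s}$. Hence both $f_i(B_r)$ and $f(B_r)$ lie between $f(B_{r-s})$ and $f(B_{r+s})$. By (3) and (6),
$$\int_{2^k}^{2^{k+1}}\Big|\log\frac{A_rf_i}{A_rf}\Big|\frac{dr}r\le2^{i-k+1}\log f(B_{2^{k+2}})\le2^{i-k+1}\big(\log V(2^{k+4})+O(1)\big).$$
The right side is $O(k^{-2}\log k)$ in part 1 and $O(2^{k(1/\beta-1+\gamma)})$ in part 3. Both bounds are summable. Therefore, for every $\eta>0$,
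$$\{r:|\log(A_rf_i/A_rf)|>\eta\}\ \text{ is negligible.} \tag{10}$$

**Step 3: the interior, for part 3.** Here all $r$-balls have the same volume, so the MTP gives $\mathbb E A_rh_k=\mathbb Eh_k(o)$. A given $e_m$ occurs in (8) only if $m/\beta<k<\beta(m+1)$. Thus $\sum_k\mathbb Eh_k(o)/k<\infty$, and a.s.
$$\int^\infty A_rh_k\,\frac{dr}{r\log r}<\infty.$$
By Kronecker's lemma, $\int^RA_rh_k\,dr/r=o(\log R)$. So $\{r:A_rh_k>\eta\}$ is negligible for every $\eta>0$. With (9) and (10), this proves (7).

**Step 4: the interior, for part 1.** Put $Z_r=h_k(B_r)/V(2r)$. For $x\in B_r$ we have $V_x(2r)\ge V(r)$. The MTP therefore gives
$$\mathbb EZ_r=\mathbb E\Big[h_k(o)\sum_{x\in B_r}\frac1{V_x(2r)}\Big]\le\mathbb Eh_k(o).$$
A given $e_m$ now occurs in (8) for $O(\log m)$ values of $k$, all comparable to $m$. Thus $\sum_k\mathbb Eh_k(o)/\log k<\infty$. Almost surely,
$$\int^\infty Z_r\frac{dr}{r\log\log r}<\infty,\qquad\text{and so}\qquad\int^RZ_r\frac{dr}r=O(\log\log R).$$
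By Markov's inequality, the set $\{r\le R:Z_r>(\log r)^{-1+\delta/2}\}$ has $dr/r$-measure
$$O\big((\log R)^{1-\delta/2}\log\log R\big)=o(\log R).$$
Outside this negligible set and $E_\delta$,
$$A_rh_k=Z_r\frac{V(2r)}{V(r)}\le(\log r)^{-\delta/2}.$$
With (9) and (10), this proves (7).

**Step 5: the density of $E_\delta$.** By cancellation and the definition of $\kappa$,
$$\int_1^R\log\frac{V(2r)}{V(r)}\frac{dr}r\le\log2\cdot\log V(2R)\le(\kappa+o(1))\log R\,\log\log R .$$
On $E_\delta\cap[R^\delta,R]$ we have $\log(V(2r)/V(r))\ge(1-\delta)\log(\delta\log R)$. Hence
$$\overline{\operatorname{dens}}\,E_\delta\le\delta+\frac{\kappa}{1-\delta}.$$
Letting $\delta\to0$ gives (1).

Finally, suppose that all the sets $S_m=\{r:|A_rf-\bar f|>1/m\}$ are negligible. Choose $R_m\uparrow\infty$ such that $\int_{S_m\cap[1,R]}dr/r\le(\log R)/m$ for all $R\ge R_m$. Since the $S_m$ increase, $\bigcup_m\big(S_m\cap[R_m,R_{m+1})\big)$ is negligible, and $A_rf\to\bar f$ outside it. ∎

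## 5. Proof of Theorem A, part 2

### 5.1 Equality in (1)

Fix a real $b\ge2$, integers $m_k\ge2$, and an infinite set $K\subset\mathbb N$ with $\sum_{k\in K}1/m_k\le1/4$. Choose $o$ uniformly in $\prod_{k\ge1}\mathbb Z/m_k\mathbb Z$. Let $D$ be the set of sequences that differ from $o$ in finitely many places, each marked by itself.

For $x\ne y$, let $k=k(x,y)$ be the last place where they differ. Set
$$d(x,y)=\begin{cases}b^k&\text{if }k\in K\text{ and }0\in\{x_k,y_k\},\\2b^k&\text{otherwise.}\end{cases}$$
To check the triangle inequality, take a third point $z$. If $k(x,z)<k$, then $d(z,y)=d(x,y)$, and the case $k(y,z)<k$ is symmetric. Otherwise $d(x,z)+d(z,y)\ge2b^k$.

The MTP holds because $\bigoplus_k\mathbb Z/m_k\mathbb Z$ preserves the product measure. The space is ergodic by Kolmogorov's zero–one law. Writing $M_k=m_1\cdots m_k$, we have $M_{k-1}\le V(r)\le M_k$ for $b^k\le r<b^{k+1}$.

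Let $f(x)$ be the indicator that $x_k=0$ for some $k\in K$. Then $\bar f\le1/4$. Almost surely $o_k\ne0$ for all large $k\in K$. For such $k$ and $b^k\le r<2b^k$, the ball $B_r$ consists exactly of the sequences $y$ that agree with $o$ after place $k$ and have $y_k\in\{0,o_k\}$. Therefore
$$A_rf\ge\tfrac12\qquad\text{for }r\in[b^k,2b^k),\ k\in K\text{ large}. \tag{11}$$

Take $K=\mathbb N$, $b=2^{1/\kappa_0}$ and $m_k=\lceil Ck\log^2(k+1)\rceil$ with $C$ large. Then $\log M_k\sim k\log k$, so $\kappa=1/\log_2b=\kappa_0$. The radii in (11) also have logarithmic density $1/\log_2b$. So equality holds in (1). For $\kappa_0=1$, the average is wrong at every large radius.

For the claim about natural density, take $b=2$ and let $K$ be the set of squares. Put $m_k=8k$ on $K$ and $m_k=2$ elsewhere. Then $V(r)=r^{1+o(1)}$, while the radii in (11) have upper natural density at least $1/2$.

### 5.2 Trees

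Take an integer $b\ge4$ and $m_k=\lceil Ck\log^2(k+1)\rceil$ as above. We define finite trees $T_k$, each with a top vertex.

The tree $T_0$ is a point. To form $T_k$, take a path $v_1,\dots,v_{m_k}$ with top $v_1$. Join $v_1$ by an edge to the top of a copy of $T_{k-1}$, called *near*. Join each other $v_i$ by a path of length $b^k$ to the top of its own copy of $T_{k-1}$, called *far*. All degrees are at most $3$.

Let $N_k=|T_k|$. Then $N_k=m_kN_{k-1}+u_k$ with $u_k\le m_kb^k$. It follows that $u_k/N_{k-1}$ decays faster than exponentially and that $\log N_k\sim k\log k$. The height of $T_{k-1}$ is at most $\sum_{l<k}(b^l+m_l)\le(\frac13+o(1))b^k$.

Mark a vertex by $f=1$ if it lies in a near copy at some level, and by $f=0$ otherwise. Root $T_n$ uniformly, so that $\mathbb Ef(o)\le1/4$. For $k<n$, the root lies in a far copy of $T_{k-1}$ inside a far copy of $T_k$, except with probability at most
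$$\frac1{m_k}+\frac1{m_{k+1}}+\sum_{l\ge k}\frac{u_l}{N_l}.$$
These bounds are summable in $k$.

Suppose the root is so placed and $k$ is large. Its distance $a$ to the top of its copy of $T_k$ lies in $[b^k,2b^k]$, so $V(b^k)\le N_k$. Let $r\in[a+\frac12b^k,a+\frac34b^k]$. Then $B_r$ contains the near copy of $T_{k-1}$ and meets no other copy except the root's own. It contains at most $u_k+b^k=o(N_{k-1})$ further vertices. Hence $A_rf\ge2/5$ on a subinterval of $[b^k,3b^k]$ whose endpoints have ratio at least $1.1$.

These two conclusions concern a bounded neighborhood of the root. So their probability bounds pass to any subsequential local limit of the marked trees $T_n$, and such a limit is a unimodular tree. By Borel–Cantelli, a.s. it has $\kappa\le1/\log_2b$, and $A_rf\ge2/5$ on a set of positive lower logarithmic density. On the other hand, $\bar f\le1/4$ with positive probability. Since $b$ can be arbitrarily large, this completes the proof. ∎

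## 6. Proof of Theorem C

### 6.1 Hausdorff measure and dimension

The variable $\Theta$ is invariant because $\varphi(r+a)/\varphi(r)\to1$ for each fixed $a$.

**Lower bound.** Let $w=1/\Theta_M$. If $r\ge M$, every $x\in B(c,r)$ has $w(x)\le\varphi(r)/V_c(r)$. Hence $w(B(c,r))\le\varphi(r)$. Take a fractional covering that gives weight $q_r(c)$ to $B(c,r)$. By the MTP,
$$\mathbb E\sum_rq_r(o)\varphi(r)\ge\mathbb E\sum_rq_r(o)w(B_r)=\mathbb E\Big[w(o)\sum_{c,r}q_r(c)1_{\{o\in B(c,r)\}}\Big]\ge\mathbb Ew(o).$$
Monotone convergence gives $\mathcal H^\varphi_\infty\ge\xi^\varphi_\infty\ge\mathbb E[1/\Theta]$.

**Upper bound.** Assume $\mathbb E[1/\Theta]<\infty$. Fix $M\ge1$, $\varepsilon>0$ and $n\in\mathbb N$, and put $W=1/\Theta+\varepsilon$. Call a ball *heavy* if its radius $r$ is an integer and $\varphi(r)\le W\,V_c(r)$. Since $1/W<\Theta$, every point lies in heavy balls of arbitrarily large radius.

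We can therefore choose integers $M\le p_1\le q_1<p_2\le q_2<\dots<p_n\le q_n$ successively so that:

- (a) with probability at least $1-\varepsilon/\varphi(M)$, the root lies in a heavy ball with radius in $[p_j,q_j]$;
- (b) $\varphi(r+2q_j)\le(1+\varepsilon)\varphi(r)$ for all $r\ge p_{j+1}$.

Apply Lemma 1 to the heavy balls with radii in these $n$ ranges, using the radius as the class. The selected balls are disjoint and heavy, and $W$ is invariant. So by the MTP their total expected cost at the root is at most $\mathbb EW$. Choose a range $j$ that contributes at most $\mathbb EW/n$.

Modify the selected family as follows. Delete the balls in ranges below $j$. Triple the radii in range $j$. Add $2q_j$ to the radii in ranges above $j$.

Suppose $x$ lies in a heavy ball of radius $r\in[p_j,q_j]$. That ball meets a selected ball $B(c,r')$ with $r'\ge r$. Then $d(x,c)\le r'+2r$, so the modified family covers $x$.

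Put a ball of radius $M$ at each point that is still uncovered. By (a) and (b), the resulting covering shows that
$$\mathcal H^\varphi_M\le(1+\varepsilon)\,\mathbb EW+C_\varphi\,\mathbb EW/n+\varepsilon.$$
Letting $n\to\infty$ and $\varepsilon\to0$ gives $\mathcal H^\varphi_M\le\mathbb E[1/\Theta]$ for every $M$.

**Dimension.** Any $r$-ball containing $o$ lies in $B_{2r}$. Hence
$$\theta\le\Theta\le C_\varphi\theta,\qquad\text{where }\theta=\limsup_{r\to\infty} V(r)/\varphi(r). \tag{12}$$
Raising small radii to $M$ shows that $\mathcal H_1^\alpha\le\mathcal H^\alpha_M\le M^\alpha\mathcal H^\alpha_1$. So $\mathcal H^\alpha_1=0$ if and only if $\mathcal H^\alpha_\infty=0$. By (12), this holds if and only if $\limsup V(r)/r^\alpha=\infty$ a.s. The formula for $\operatorname{udim}_H$ follows.

### 6.2 Minkowski dimensions

Let $p(r)=\mathbb E[1/V(r)]$. It suffices to prove, for every integer $m\ge1$, that
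$$p(2r)\le\lambda_r\qquad\text{and}\qquad\lambda_{2mr}\le p(r)^{m/(m+1)}.$$

For the first inequality, let each center $c$ of an $r$-covering send mass $1/V_x(2r)$ to each $x\in B(c,r)$. Each center sends at most $1$ in total, and each $x$ receives at least $1/V_x(2r)$. The MTP gives the claim.

For the second, apply Lemma 1 to all balls of radius $mr$. The set $N$ of selected centers is a $2mr$-covering. Let $\rho=\mathbb P(o\in N)>0$. For each $c\in N$, some $i\in\{0,\dots,m-1\}$ satisfies $V_c(ir)/V_c((i+1)r)\ge V_c(mr)^{-1/m}$. Therefore
$$\sum_{x\in B(c,mr)}\frac1{V_x(r)}\ge\frac{V_c(ir)}{V_c((i+1)r)}\ge V_c(mr)^{-1/m}.$$
Disjointness and the MTP now give
$$p(r)\ge\rho\,\mathbb E[V(mr)^{-1/m}\mid o\in N],\qquad\rho\,\mathbb E[V(mr)\mid o\in N]\le1.$$
By Jensen's inequality, $p(r)\ge\rho^{1+1/m}$. Since $\lambda_{2mr}\le\rho$, the claim follows. ∎

### 6.3 The questions of [1]

1. **Dimension and upper growth** (Problems 2.11 and 2.19). By (6), the upper and lower growth exponents of $w(B_r)$ are the same for all integrable weights $w\ge0$ with $\bar w>0$. If the upper exponent is a.s. constant, it equals $\operatorname{udim}_H$.

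2. **Exactness of Frostman duality** (Conjecture 4.4). The conjectured identity $\mathcal H^\alpha_M=\xi^\alpha_M$ holds for $M=\infty$, the case that determines the Hausdorff measure. It can fail for finite $M$. On the $4$-cycle every covering has total radius at least $2$, so $\mathcal H^1_1\ge1/2$. Weight $1/3$ on each unit ball gives $\xi_1^1\le1/3$.

3. **Embedded spaces** (Conjecture 4.24). If $D_0$ can be coupled as a pointed subspace of $D$, then $\Theta(D_0)\le\Theta(D)$. Hence $\mathcal M^\alpha(D_0)\le\mathcal M^\alpha(D)$. The embedding need not be equivariant.

4. **Point processes that are not Palm versions** (Conjecture 2.15). Let $\Phi\subset\mathbb R^k$ be point-stationary. Let $w_L(x)$ be the volume of the part of the Voronoi cell of $x$ within distance $L$ of $x$. Then $w_L(B_r)\le c_k(r+L)^k$, so (6) and (12) give $\bar w_L\le c_k'/\Theta$ for the gauge $r^k$. If $\mathcal M^k(\Phi)>0$, letting $L\to\infty$ shows that the Voronoi cell of $0$ has finite mean volume. A point-stationary process with this property is the Palm version of a stationary process [19]. This proves the conjecture.

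5. **Cayley graphs** (Section 3.6 of [1]). If a group has polynomial growth of degree $\alpha$, then $V(r)\asymp r^\alpha$ by the theorems of Gromov and Bass. So (12) gives $0<\mathcal M^\alpha<\infty$.

## 7. Proof of Theorem D

Take the partitions of Lemma 2, and let $Q_0$ be the partition into points. Almost surely,
$$B_{2^k/k^2}\subset Q_k(o)\subset B_{2^k}\qquad\text{for all large }k. \tag{13}$$

**The enumeration.** Give the points fresh i.i.d. labels, and label each cell by the least label in it. For $x\ne y$, take the largest $k$ with $Q_k(x)\ne Q_k(y)$. Declare $x\prec y$ if $Q_k(x)$ has the smaller label.

This is an equivariant linear order in which every cell is an interval. By (13), only finitely many points lie between any two points. There is no first or last point, since sending unit mass from every point to it would violate the MTP. So the order has type $\mathbb Z$, and it defines $(x_n)$. The successor map is an equivariant bijection, so the MTP gives stationarity.

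**The upper bound in (2).** Since balls are finite, $r=d(x_0,x_n)\to\infty$ as $|n|\to\infty$. Take the largest $k$ with $2^k\le r\log^3r$. For large $r$ we have $r\le2^k/k^2$, so $x_n$ lies in the interval $Q_k(o)$. Hence $|n|\le|Q_k(o)|\le V(r\log^3r)$.

**The lower bound in (2).** Let $\tau_k=\min\{|n|:x_n\notin Q_k(o)\}$. In any interval, at most $2s$ points are within $s$ steps of its complement. So the MTP gives
$$\mathbb P\big(\tau_k\le|Q_k(o)|/k^2\big)\le2/k^2.$$
By Borel–Cantelli and (13), $\tau_k\ge V(2^k/k^2)/k^2$ for all large $k$. Choose $k$ with $2^k<r\le2^{k+1}$. Then $x_n\notin Q_k(o)$, so for large $r$,
$$|n|\ge\tau_k\ge V(r/\log^3r)/\log^3r .$$

**The classification.** Suppose $\alpha=\alpha'$. Enumerate independent copies of the two spaces, and identify points with the same index. This gives two jointly stationary metrics on $\mathbb Z$, hence a jointly unimodular structure. By (2), both $d(0,n)$ and $d'(0,n)$ equal $|n|^{1/\alpha+o(1)}$.

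Conversely, such a realization gives $V'(r)\le V(r^{1+\varepsilon})+O(1)$ for every $\varepsilon>0$, and the same with the two spaces exchanged. So $\alpha=\alpha'$. ∎

When one of the spaces is $\mathbb Z^d$, keep the marks $y-x$ on pairs throughout. Joint unimodularity is then exactly translation invariance, as used in the example in the introduction.

## 8. Proof of Theorem E

Let $S_0=\{0\}$ and $S_n=\{x\in\mathbb Z^d:2^{n-1}\le\|x\|_\infty<2^n\}$. For $F\subset\mathbb Z^d$, let $\nu_n^\alpha(F)$ be the minimum of $\sum_i(s_i/2^n)^\alpha$ over coverings of $F\cap S_n$ by lattice cubes of sides $s_i\ge1$. The Barlow–Taylor dimension [9] is
$$\operatorname{Dim}_HF=\inf\Big\{\alpha>0:\sum_n\nu^\alpha_n(F)<\infty\Big\}.$$
Covering by unit cubes shows that $\operatorname{Dim}_H\le\operatorname{Dim}_M$. It remains to prove, for each rational $\alpha>0$, that a.s.
$$\nu^\alpha_n(\Phi)\to0\quad\Longrightarrow\quad\operatorname{Dim}_M\Phi\le\alpha. \tag{14}$$

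Add an independent, translation-invariant system of nested dyadic cubes of $\mathbb Z^d$. Let $C_n$ be the cube of side $2^n$ containing $0$. The origin is uniformly placed in $C_n$. So by Borel–Cantelli, a.s.
$$B_{2^n/n^2}\subset C_n\qquad\text{for all large }n. \tag{15}$$

For a dyadic cube $C$ of side $s(C)$, let $h(C)$ be the minimum of $\sum s(C')^\alpha$ over coverings of $\Phi\cap C$ by dyadic cubes $C'\subset C$. Call $C$ *full* if $h(C)=s(C)^\alpha$. Unit cubes at points of $\Phi$ are full. If a larger cube is not full, then $h(C)$ is the sum of $h$ over its children.

Let $I$ be the event that every point of $\Phi$ lies in only finitely many full cubes. This event is invariant. By (15), it holds as soon as only finitely many $C_n$ are full.

Any cube of side $s$ is covered by $2^d$ dyadic cubes of side less than $2s$. Hence
$$h(C_n)\le2^{d+\alpha}\sum_{m\le n}2^{m\alpha}\nu^\alpha_m(\Phi).$$
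If $\nu^\alpha_m(\Phi)\to0$, the right side is $o(2^{n\alpha})$, and so $I$ holds.

On $I$, let $C(x)$ be the largest full cube containing $x\in\Phi$, and put
$$w(x)=\frac{s(C(x))^\alpha}{|\Phi\cap C(x)|}>0.$$
Off $I$, put $w=0$. On $I$, induction on the side length shows that $w(\Phi\cap C)=h(C)$ for every dyadic cube $C$ not strictly contained in a full cube. So for large $n$,
$$w(B_{2^n/n^2})\le h(C_n)\le2^{n\alpha}.$$
Apply (6) to the bounded function $\min(w,1)$. It shows that on $I$ the upper growth exponent of $V$ is at most $\alpha$. This proves (14).

**Random walks.** Extend the walk to $(X_n)_{n\in\mathbb Z}$ with i.i.d. increments, and let $\Phi$ be its two-sided range. Let
$$L=\{n:X_m\ne X_n\text{ for all }m>n\}.$$
By transience, $\mathbb P(0\in L)>0$ and $n\mapsto X_n$ is a bijection from $L$ to $\Phi$. The increments are stationary, so the MTP on $\mathbb Z$, restricted to $L$, shows that $\Phi$ conditioned on $\{0\in L\}$ is point-stationary. Thus $\operatorname{Dim}_H\Phi=\operatorname{Dim}_M\Phi$ with positive probability.

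A finite permutation of the increments changes $\mathcal R$ in finitely many points. By the Hewitt–Savage law, both dimensions of $\mathcal R$ are a.s. constant. Moreover, $\Phi=\mathcal R\cup(-\mathcal R')$, where $\mathcal R'$ is a copy of $\mathcal R$. Both dimensions are invariant under reflection and take the maximum on finite unions. So the dimensions of $\Phi$ are a.s. these same two constants, which must therefore coincide. The formula in terms of $G$ then follows from [10]. ∎

## References

1. F. Baccelli, M.-O. Haji-Mirsadeghi, A. Khezeli, *Unimodular Billingsley and Frostman lemmas*, arXiv preprint, 2018.
2. F. Baccelli, M.-O. Haji-Mirsadeghi, A. Khezeli, *Unimodular Hausdorff and Minkowski dimensions*, Electron. J. Probab. 26 (2021); arXiv:1807.02980.
3. A. Nevo, *Pointwise ergodic theorems for actions of groups*, arXiv:math/0601222.
4. R. Tessera, *Volume of spheres in doubling metric measured spaces and in groups of polynomial growth*, arXiv:math/0506362.
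5. M. Hochman, *A ratio ergodic theorem for multiparameter non-singular actions*, arXiv:0901.3605.
6. E. Lindenstrauss, *Pointwise theorems for amenable groups*, Invent. Math. 146 (2001).
7. K. Fujiwara, *Counterexamples to Hardy–Littlewood maximal inequalities on solvable groups*, arXiv:2610.08121.
8. T. Delabie, C. Llosa Isenrich, R. Tessera, *$L^p$ measure equivalence of nilpotent groups*, arXiv:2505.17865.
9. M. Barlow, S. J. Taylor, *Defining fractal subsets of $\mathbb Z^d$*, Proc. London Math. Soc. 64 (1992).
10. N. Georgiou, D. Khoshnevisan, K. Kim, A. Ramos, *The dimension of the range of a transient random walk*, arXiv:1410.8582.
11. O. Angel, *Growth and percolation on the uniform infinite planar triangulation*, Geom. Funct. Anal. 13 (2003).
12. D. Khoshnevisan, Y. Xiao, *On the macroscopic fractal geometry of some random sets*, arXiv:1605.01365.
13. F. Nazarov, S. Treil, A. Volberg, *Weak type estimates and Cotlar inequalities for Calderón–Zygmund operators on nonhomogeneous spaces*, Int. Math. Res. Not. (1998).
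14. G. Calinescu, H. Karloff, Y. Rabani, *Approximation algorithms for the 0-extension problem*, SIAM J. Comput. 34 (2005).
15. M. Mendel, A. Naor, *Ramsey partitions and proximity data structures*, J. Eur. Math. Soc. 9 (2007).
16. A. Naor, T. Tao, *Random martingales and localization of maximal inequalities*, J. Funct. Anal. 259 (2010).
17. M. Hochman, *On the ratio ergodic theorem for group actions*, J. London Math. Soc. 88 (2013).
18. A. Holroyd, Y. Peres, *Trees and matchings from point processes*, Electron. Commun. Probab. 8 (2003).
19. H. Thorisson, *Point-stationarity in $d$ dimensions and Palm theory*, Bernoulli 5 (1999).
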